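\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem*{conditionstar}{Condition 2.2$^*$}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathrm{E}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of Asymptotic Independence\\ for U-Statistics in High-Dimensional Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A high-dimensional covariance matrix can be tested with U-statistics that estimate the power sums of its off-diagonal entries. He, Xu, Wu and Pan showed that, under the null hypothesis, these statistics are asymptotically independent normal variables, and that they are asymptotically independent of the largest sample correlation. We give short proofs of both theorems. The second follows from H\"older's inequality and the fact that only two columns of the data, when resampled one at a time, can lower a maximum over pairs. No inclusion--exclusion, exponential inequality or extreme value theory is used. As a result, the assumptions of identical marginals, sub-Gaussian tails and $\log p=o(n^{1/7})$ can all be dropped, and the sample correlation can be replaced by any function of two columns.
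\end{abstract}

\section{Introduction}

\paragraph{Motivation}
Sum-type statistics detect many weak signals, while maximum-type statistics detect a few strong ones. When several such statistics are asymptotically independent under the null hypothesis, their $p$-values can be merged into one test that adapts to the unknown sparsity. He, Xu, Wu and Pan \cite{HXWP} carried out this program for U-statistics of all finite orders together with a maximum. Their central result concerns one-sample covariance testing and has two parts. Theorem~2.1 of \cite{HXWP} gives the joint normal limit of the finite orders, and Theorem~2.3 adds independence from the maximum. Both proofs are long. This paper proves both parts in a few pages.

\paragraph{Two Views of the Data Matrix}
The data form an $n\times p$ matrix. Read row by row, the leading part of each U-statistic is a martingale, and this yields normality. Read column by column, the two types of statistic respond very differently to the resampling of one of $p$ independent columns. A standardized U-statistic moves by about $p^{-1/2}$ in $L^4$. A maximum over pairs of columns usually does not move at all: on average over the columns, it changes with probability at most $4/p$. The covariance between an event about the maximum and a Lipschitz function of the U-statistics is a sum of $p$ terms, one per column, and H\"older's inequality bounds it by a multiple of
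\[
p\times p^{-1/2}\times p^{-3/4}=p^{-1/4}.
\]

\paragraph{Related Literature}
Asymptotic independence of sums and maxima is classical for stationary sequences; see \cite{Hsing}. For statistics indexed by pairs of variables it was established in \cite{LiXue,HXWP,FJLX,HK,ZWF}, among others. The usual proof applies the Bonferroni inequalities to the exceedance events, and deletes from the sum the terms that depend on a given set of exceedances. Shi \cite{Shi} recently distilled this scheme into a general criterion, which is its most economical form known to us. To apply the criterion one must still control, in the model at hand, the binomial moments of the number of exceedances and the deletion error summed over the rare configurations. In \cite{HXWP} these steps take a multivariate Gaussian approximation and several exponential bounds. Neither quantity occurs in our proof. For the finite orders alone, Zhang, Wang and Shao \cite{ZWS} treated general kernels under cumulant conditions. As they do, we regard the leading term as a mean statistic for a vector of products.

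Our tools are borrowed. The martingale over rows is the one in \cite{HXWP} and goes back to \cite{BS}. Separating indices at distances of order $\log p$ also comes from \cite{HXWP}. The covariance bound is the martingale proof of the Efron--Stein inequality \cite{ES}, \cite[Section 3.1]{BLM}, run for two functions with unequal exponents; a related resampling formula for covariances appears in \cite{Chatterjee}. Counting the coordinates that can lower a function is the standard argument for configuration functions \cite[Section 3.3]{BLM}. On the Poisson space, products of difference operators were used to separate Gaussian from Poisson limits in \cite{BP}.

\paragraph{Our Contributions}
First, we replace the whole analysis of exceedances by one inequality, Lemma~\ref{lem:cov}, which holds for every maximum over pairs whatever its distribution. This also strengthens the theorem. Second, we remove the case analysis from the proof of joint normality. One second-moment identity disposes of the unknown mean, one count of index tuples covers both dependence conditions, and only the diagonal of the conditional variance needs a law of large numbers. Apart from elementary facts, we quote two textbook results: the martingale central limit theorem and the mixing inequality for bounded variables.

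Section~\ref{sec:main} states the theorems and Section~\ref{sec:disc} discusses the scope of the method. Appendix~\ref{app:A} derives the theorems from four lemmas, which are proved in Appendix~\ref{app:B}.

\section{One-Sample Covariance Testing}\label{sec:main}

Let $\x_i=(x_{i,1},\ldots,x_{i,p})^{\intercal}$, $1\le i\le n$, be independent copies of a vector $\x=(x_1,\ldots,x_p)^\intercal$ with mean $\boldsymbol\mu$ and covariance matrix $(\sigma_{j,k})$. The null hypothesis is
\[
H_0:\ \sigma_{j,k}=0\quad\text{for all } j\ne k .
\]
Limits are taken along an arbitrary sequence with $n\to\infty$ and $p\to\infty$, and the law of $\x$ may vary along it. We write $[n]=\{1,\ldots,n\}$, $P^n_a=n!/(n-a)!$ and $\Pi_{j_1,\ldots,j_t}=\E\prod_{s=1}^t(x_{j_s}-\mu_{j_s})$. A starred sum runs over tuples of distinct indices in $[n]$. The notation $u\simeq v$ means $u/v\to1$, and $u=\Theta(v)$ means that $u/v$ is eventually bounded away from $0$ and $\infty$.

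\subsection{U-Statistics of Finite Order}

For a fixed positive integer $a$, the unbiased estimator of $\sum_{j\ne k}\sigma_{j,k}^a$ in \cite{HXWP} is
\begin{equation}\label{eq:U}
\U(a)=\frac1{P^n_{2a}}\sum_{j\ne k}\ \sideset{}{^*}\sum_{i_1,\ldots,i_{2a}}\ \prod_{t=1}^a x_{i_{2t-1},j}\,(x_{i_{2t-1},k}-x_{i_{2t},k}).
\end{equation}
Put $\sigma^2(a)=\var\{\U(a)\}$. We need a moment condition and one of two dependence conditions.

\begin{condition}[Moments]\label{c:mom}
$\limsup\max_{j}\E(x_j-\mu_j)^8<\infty$ and $\liminf\min_j\sigma_{j,j}>0$.
\end{condition}

\begin{condition}[Mixing]\label{c:mix}
Let $\alpha(s)$ be the supremum of $|P(A\cap B)-P(A)P(B)|$ over all $t$, all events $A$ determined by $(x_j)_{j\le t}$ and all events $B$ determined by $(x_j)_{j\ge t+s}$. There are constants $K>0$ and $\delta\in(0,1)$ with $\alpha(s)\le K\delta^s$ for all $s\ge1$.
\end{condition}

\begin{conditionstar}[Moment structure]
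There is a constant $\kappa_1$ such that, for all indices,
\[
\Pi_{j_1,j_2,j_3,j_4}=\kappa_1(\sigma_{j_1,j_2}\sigma_{j_3,j_4}+\sigma_{j_1,j_3}\sigma_{j_2,j_4}+\sigma_{j_1,j_4}\sigma_{j_2,j_3}).
\]
Moreover, $\Pi_{j_1,\ldots,j_8}=0$ whenever some index occurs an odd number of times.
\end{conditionstar}

These are the conditions with the same numbers in \cite{HXWP}, except that Condition~2.2$^*$ there also restricts the moments of orders three and six. We do not need those restrictions.

\begin{theorem}\label{thm:clt}
Assume $H_0$, Condition~\ref{c:mom}, and either Condition~\ref{c:mix} or Condition~2.2$^*$. For any fixed distinct positive integers $a_1,\ldots,a_m$,
\[
\mathbf U:=\Big(\frac{\U(a_1)}{\sigma(a_1)},\ldots,\frac{\U(a_m)}{\sigma(a_m)}\Big)^{\intercal}\xrightarrow{D}\mathcal N(0,I_m).
\]
Furthermore, for every fixed $a$,
\begin{equation}\label{eq:var}
\sigma^2(a)\simeq\frac{a!}{P^n_a}\sum_{j\ne k,\ j'\ne k'}(\Pi_{j,k,j',k'})^a=\Theta(p^2n^{-a}).
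\end{equation}
\end{theorem}

This is Theorem 2.1 of \cite{HXWP}. As there, no relation between $n$ and $p$ is required.

\begin{remark}
The mixing inequality in \cite[Lemma B.1]{HXWP} requires $2+\epsilon$ moments of each factor. It is applied there to products of as many as seven coordinates, for which Condition~\ref{c:mom} does not supply such moments. We truncate before using mixing, so that eight moments do suffice.
\end{remark}

\subsection{Maximum-Type Statistics}

Let $X_j=(x_{1,j},\ldots,x_{n,j})$ be the $j$th column of the data. Consider any statistic of the form
\begin{equation}\label{eq:M}
M=\max_{1\le j<k\le p}g_{j,k}(X_j,X_k),
\end{equation}
where the $g_{j,k}$ are real measurable functions, which may depend on $n$ and $p$. The statistic $\U(\infty)$ of \cite{HXWP} is the case in which $g_{j,k}$ is the absolute sample correlation, defined arbitrarily when a column is constant.

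\begin{theorem}\label{thm:ind}
Assume Condition~\ref{c:mom}, and let $x_1,\ldots,x_p$ be independent. For any fixed distinct positive integers $a_1,\ldots,a_m$ and any $z_1,\ldots,z_m\in\mathbb R$,
\[
\sup_{B}\bigg|P\Big(M\in B,\ \frac{\U(a_r)}{\sigma(a_r)}\le z_r\text{ for all }r\Big)-P(M\in B)\prod_{r=1}^mP\Big(\frac{\U(a_r)}{\sigma(a_r)}\le z_r\Big)\bigg|\to0,
\]
where the supremum is over all Borel sets $B\subseteq\mathbb R$.
\end{theorem}

Theorem 2.3 of \cite{HXWP} is the case
\[
M=\U(\infty),\qquad B=\{u:\ nu^2-4\log p+\log\log p\ge y\},
\]
under the further assumptions that the standardized coordinates share one sub-Gaussian law and that $\log p=o(n^{1/7})$. The studentized maximum $M_n^\dagger$, which has a separate proof in \cite{HXWP}, is also of the form \eqref{eq:M}.

\begin{remark}
Tail and growth assumptions are still needed if one wants the Gumbel limit of $\U(\infty)$ from \cite{CJ}. Theorem~\ref{thm:ind} shows that they matter only for that marginal law.
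\end{remark}

\section{Discussion}\label{sec:disc}

The proof of Theorem~\ref{thm:ind} uses one property of the maximum, namely that few columns are needed to witness its value. For example, let $M$ be the ordered vector of the $s$ largest values $g_{j,k}(X_j,X_k)$. At most $2s$ columns can lower an entry of this vector, so the proof of Lemma~\ref{lem:cov} goes through with $4s$ in place of $4$. Theorem~\ref{thm:ind} therefore holds for this vector, uniformly over Borel sets in $\mathbb R^s$, whenever $s=o(p^{1/3})$.

Resampling requires independent columns, as does Theorem 2.3 of \cite{HXWP}. We do not treat maxima over dependent columns, nor the power analysis and the other testing problems of that paper.

\begin{thebibliography}{99}\small

\bibitem{BS} Bai, Z. and Saranadasa, H. (1996). Effect of high dimension: by an example of a two sample problem. \emph{Statist. Sinica} \textbf{6}, 311--329.

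\bibitem{Bill} Billingsley, P. (1995). \emph{Probability and Measure}, 3rd ed. Wiley.

\bibitem{BLM} Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.

\bibitem{BP} Bourguin, S. and Peccati, G. (2014). Portmanteau inequalities on the Poisson space: mixed regimes and multidimensional clustering. \emph{Electron. J. Probab.} \textbf{19}.

\bibitem{CJ} Cai, T. T. and Jiang, T. (2011). Limiting laws of coherence of random matrices with applications to testing covariance structure and construction of compressed sensing matrices. \emph{Ann. Statist.} \textbf{39}, 1496--1525.

\bibitem{Chatterjee} Chatterjee, S. (2008). A new method of normal approximation. \emph{Ann. Probab.} \textbf{36}, 1584--1610.

\bibitem{ES} Efron, B. and Stein, C. (1981). The jackknife estimate of variance. \emph{Ann. Statist.} \textbf{9}, 586--596.

\bibitem{FJLX} Feng, L., Jiang, T., Liu, B. and Xiong, W. (2020). Max-sum tests for cross-sectional dependence of high-dimensional panel data. arXiv:2007.03911.

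\bibitem{HXWP} He, Y., Xu, G., Wu, C. and Pan, W. (2021). Asymptotically independent U-statistics in high-dimensional testing. \emph{Ann. Statist.} \textbf{49}, 154--181. arXiv:1809.00411.

\bibitem{HK} Heiny, J. and Kleemann, C. (2023). Asymptotic independence of point process and Frobenius norm of a large sample covariance matrix. arXiv:2302.13914.

\bibitem{Hsing} Hsing, T. (1995). A note on the asymptotic independence of the sum and maximum of strongly mixing stationary random variables. \emph{Ann. Probab.} \textbf{23}, 938--947.

\bibitem{IL} Ibragimov, I. A. and Linnik, Yu. V. (1971). \emph{Independent and Stationary Sequences of Random Variables}. Wolters-Noordhoff.

\bibitem{LiXue} Li, D. and Xue, L. (2015). Joint limiting laws for high-dimensional independence tests. arXiv:1512.08819.

\bibitem{Shi} Shi, H. (2026). A note on the finite-exceedance dependence principle for sum--maximum asymptotic independence. arXiv:2611.03351.

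\bibitem{ZWS} Zhang, Y., Wang, R. and Shao, X. (2023). Adaptive testing for high-dimensional data. arXiv:2303.08197.

\bibitem{ZWF} Zhao, P., Wang, H. and Feng, L. (2026). Rank-based tests for mutual independence of high-dimensional random vectors via $L_q$ norm. arXiv:2605.25380.

\end{thebibliography}

\appendix

\section{Proofs of the Theorems}\label{app:A}

Throughout, $n$ and $p$ are large, and $C$ denotes a constant that does not depend on $n$, $p$ or any row or column index. We write $\|\cdot\|_r$ for the $L^r$ norm. Empty products equal $1$.

Averaging \eqref{eq:U} over the swaps $i_{2t-1}\leftrightarrow i_{2t}$ turns its $t$th factor into
\[
\tfrac12(x_{i_{2t-1},j}-x_{i_{2t},j})(x_{i_{2t-1},k}-x_{i_{2t},k}).
\]
Hence $\U(a)$ is unchanged by a shift of the data. A shift also preserves the form \eqref{eq:M}, so we assume $\boldsymbol\mu=\mathbf 0$ from now on.

The letter $l$ runs over the $q=p(p-1)/2$ pairs $(j,k)$ with $j<k$. For $l=(j,k)$ and $I\subseteq[n]$, put
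\[
y_l=x_jx_k,\qquad \gamma_{l,l'}=\E(y_ly_{l'}),\qquad y_{i,l}=x_{i,j}x_{i,k},\qquad y_{I,l}=\prod_{i\in I}y_{i,l}.
\]
Under $H_0$ and Condition~\ref{c:mom}, we have $\E y_l=0$, $\E y_l^4\le C$ and $|\gamma_{l,l'}|\le C$.

\subsection{Proof of Theorem \ref{thm:clt}}\label{sec:pf1}

We use three lemmas, each under the assumptions of the theorem. The first identifies the leading term of $\U(a)$.

\begin{lemma}\label{lem:lead}
Let $\tilde\U(a)=2\binom na^{-1}\sum_l\sum_{|I|=a}y_{I,l}$. Then $\E\{\U(a)-\tilde\U(a)\}^2\le Cp^2n^{-a-1}$.
\end{lemma}

The second concerns a single row. It is the only place where the dependence conditions enter.

\begin{lemma}\label{lem:row}
\textup{(i)} $\sum_{l\ne l'}|\gamma_{l,l'}|=o(q)$, and $\sum_l\gamma_{l,l}^a=\Theta(q)$ for each fixed $a$.

\textup{(ii)} There are functions $\check y_l$ of $\x$ such that
\[
\|y_l-\check y_l\|_2\le Cp^{-4},\qquad \sum_{l_1,l_2,l_3,l_4}\big|\E(\check y_{l_1}\check y_{l_2}\check y_{l_3}\check y_{l_4})\big|\le Cq^2 .
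\]
\end{lemma}

The third concerns sums over rows.

\begin{lemma}\label{lem:poly}
Let $W_l=\sum_{I\subseteq[n],\,|I|\le d}c_I\,n^{-|I|/2}y_{I,l}$, where $d$ is fixed and the real numbers $c_I$ are uniformly bounded. Then
\[
\E W_l^4\le C,\qquad |\cov(W_l^2,W_{l'}^2)|\le C\big(n^{-1/2}+|\gamma_{l,l'}|\big).
\]
\end{lemma}

\noindent\emph{Step I: variances.} The statistic $\tilde\U(a)$ is a positive multiple of
\[
S_a=q^{-1/2}n^{-a/2}\sum_l\sum_{|I|=a}y_{I,l}.
\]
The expectation $\E(y_{I,l}\,y_{I',l'})$ equals $\gamma_{l,l'}^{|I|}$ if $I=I'$ and vanishes otherwise. So the $S_a$ are centered and uncorrelated, and
\[
\var\{\tilde\U(a)\}=4\binom na^{-1}\sum_{l,l'}\gamma_{l,l'}^a=\frac{a!}{P^n_a}\sum_{j\ne k,\ j'\ne k'}(\Pi_{j,k,j',k'})^a .
\]
Lemma~\ref{lem:row}(i) gives $\sum_{l,l'}\gamma_{l,l'}^a=\Theta(q)$. Thus $\var\{\tilde\U(a)\}=\Theta(p^2n^{-a})$ and $\var(S_a)=\Theta(1)$. Lemma~\ref{lem:lead} now yields \eqref{eq:var} and
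\begin{equation}\label{eq:close}
\|\U(a)/\sigma(a)-Z_a\|_2\to0,\qquad\text{where } Z_a=S_a/\sqrt{\var(S_a)} .
\end{equation}
By the Cram\'er--Wold device, it remains to prove that $Z=\sum_rt_rZ_{a_r}\xrightarrow{D}\mathcal N(0,1)$ whenever $\sum_rt_r^2=1$. Note that $\E Z^2=1$.

\medskip\noindent\emph{Step II: the martingale.} Let $b_{a_r}=t_r/\sqrt{\var(S_{a_r})}$, and let $b_a=0$ for all other $a$. These numbers are bounded. Grouping the sets $I$ by their largest element gives $Z=\sum_{i=1}^nD_i$, where
\[
D_i=\frac1{\sqrt{nq}}\sum_l y_{i,l}W_{i,l},\qquad W_{i,l}=\sum_{I\subseteq[i-1]}b_{|I|+1}\,n^{-|I|/2}y_{I,l}.
\]
The $W_{i,l}$ depend only on $\x_1,\ldots,\x_{i-1}$, so the $D_i$ are square-integrable martingale differences. Lemma~\ref{lem:poly} applies to the $W_{i,l}$ uniformly in $i$. The martingale central limit theorem \cite[Theorem 35.12]{Bill} states that $\sum_iD_i\xrightarrow{D}\mathcal N(0,1)$ if
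\begin{equation}\label{eq:mclt}
V:=\sum_i\E(D_i^2\mid\x_1,\ldots,\x_{i-1})\xrightarrow{P}1
\quad\text{and}\quad
\sum_i\E\big(D_i^2\one\{|D_i|>\epsilon\}\big)\to0
\end{equation}
for every $\epsilon>0$.

\medskip\noindent\emph{Step III: the conditional variance.} We have $V=n^{-1}\sum_i(V_i'+V_i'')$, with
\[
V_i'=\frac1q\sum_l\gamma_{l,l}W_{i,l}^2,\qquad V_i''=\frac1q\sum_{l\ne l'}\gamma_{l,l'}W_{i,l}W_{i,l'} .
\]
By Lemmas~\ref{lem:poly} and \ref{lem:row}(i), uniformly in $i$,
\[
\var(V_i')\le\frac C{q^2}\sum_{l,l'}\big(n^{-1/2}+|\gamma_{l,l'}|\big)\to0,\qquad
\E|V_i''|\le\frac Cq\sum_{l\ne l'}|\gamma_{l,l'}|\to0 .
\]
Hence $\E|V-\E V|\to0$. Since $\E V=\E Z^2=1$, the first condition in \eqref{eq:mclt} holds.

\medskip\noindent\emph{Step IV: the Lindeberg condition.} Let $\check y_{i,l}$ be $\check y_l$ evaluated at $\x_i$, and put $\check D_i=(nq)^{-1/2}\sum_l\check y_{i,l}W_{i,l}$. Row $i$ is independent of the $W_{i,l}$, whose fourth moments are bounded. So Lemma~\ref{lem:row}(ii) gives
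\[
\E\check D_i^4\le \frac{Cq^2}{(nq)^2}=\frac C{n^2},\qquad
\|D_i-\check D_i\|_2\le\frac{Cqp^{-4}}{\sqrt{nq}}\le\frac{C}{\sqrt n\,p^{3}} .
\]
Because $|D_i|\le2\max(|\check D_i|,|D_i-\check D_i|)$, we have
\[
D_i^2\one\{|D_i|>\epsilon\}\le16\epsilon^{-2}\check D_i^4+4(D_i-\check D_i)^2 .
\]
The second sum in \eqref{eq:mclt} is therefore $O(n^{-1}+p^{-6})$. \qed

\subsection{Proof of Theorem \ref{thm:ind}}

For a function $G$ of the independent columns $X_1,\ldots,X_p$, let $G^{(j)}$ be its value after $X_j$ is replaced by an independent copy $X_j'$.

\begin{lemma}\label{lem:cov}
Let $X_1,\ldots,X_p$ be independent, let $M$ be as in \eqref{eq:M}, and let $G$ be a bounded measurable function of $X_1,\ldots,X_p$. For every Borel set $B$,
\[
\big|\cov(\one\{M\in B\},G)\big|\le4^{3/4}\Big(\sum_{j=1}^p\E|G-G^{(j)}|^4\Big)^{1/4}.
\]
\end{lemma}

Independence of the coordinates implies $H_0$ and Condition~\ref{c:mix}, so all of Section~\ref{sec:pf1} applies. Write
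\[
S_a=q^{-1/2}\sum_{j<k}h_{j,k},\qquad h_{j,k}=n^{-a/2}\sum_{|I|=a}\prod_{i\in I}x_{i,j}x_{i,k},\qquad R_j=\sum_{k\ne j}h_{j,k}.
\]
Lemma~\ref{lem:poly} gives $\E h_{j,k}^4\le C$. Given $X_j$, the terms of $R_j$ are independent and centered, and hence
\[
\E R_j^4\le3\sum_{k,k'\ne j}\E(h_{j,k}^2h_{j,k'}^2)\le Cp^2 .
\]
Since $S_a-S_a^{(j)}=q^{-1/2}(R_j-R_j^{(j)})$ and $\var(S_a)=\Theta(1)$, it follows that $\E|Z_a-Z_a^{(j)}|^4\le Cp^{-2}$. For a bounded Lipschitz function $\psi$ on $\mathbb R^m$, Lemma~\ref{lem:cov} now gives
\begin{equation}\label{eq:rate}
\sup_B\big|\cov\big(\one\{M\in B\},\psi(Z_{a_1},\ldots,Z_{a_m})\big)\big|\le C\,\mathrm{Lip}(\psi)\,p^{-1/4}.
\end{equation}
By \eqref{eq:close}, the left side still tends to zero when $(Z_{a_1},\ldots,Z_{a_m})$ is replaced by $\mathbf U$.

Let $Q=\prod_r(-\infty,z_r]$, and take $\psi(u)=\max\{0,1-\mathrm{dist}(u,Q)/\epsilon\}$. Then $|\psi-\one_Q|\le1$, and the difference vanishes unless $z_r<u_r\le z_r+\epsilon$ for some $r$. By Theorem~\ref{thm:clt},
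\[
\limsup\ \sup_B\big|\cov(\one\{M\in B\},\one\{\mathbf U\in Q\})\big|
\le\limsup\ \E|\psi(\mathbf U)-\one_Q(\mathbf U)|\le m\epsilon .
\]
As $\epsilon$ is arbitrary, $P(M\in B,\mathbf U\in Q)-P(M\in B)P(\mathbf U\in Q)\to0$ uniformly in $B$. Finally, $P(\mathbf U\in Q)$ and $\prod_rP\{\U(a_r)/\sigma(a_r)\le z_r\}$ have the same limit, again by Theorem~\ref{thm:clt}. \qed

\section{Proofs of the Lemmas}\label{app:B}

\subsection{Proof of Lemma \ref{lem:lead}}

Multiplying out \eqref{eq:U} gives $\U(a)=\sum_{c=0}^a(-1)^c\binom acT_c$, where $T_0=\tilde\U(a)$ and
\begin{gather*}
T_c=\frac1{P^n_{a+c}}\ \sideset{}{^*}\sum_{i_1,\ldots,i_{a+c}}f_c(\x_{i_1},\ldots,\x_{i_{a+c}}),\\
f_c(\x_1,\ldots,\x_{a+c})=\sum_{j\ne k}\ \prod_{t=1}^{a-c}x_{t,j}x_{t,k}\prod_{t=a-c+1}^{a}x_{t,j}\prod_{t=a+1}^{a+c}x_{t,k}.
\end{gather*}
The kernel $f_c$ has mean zero in each argument when the others are held fixed. So two summands of $T_c$ are orthogonal unless they use the same set of rows, and each set is used by $(a+c)!$ summands. By the Cauchy--Schwarz inequality,
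\[
\E T_c^2\le\frac{(a+c)!}{P^n_{a+c}}\,\E f_c^2
=\frac{(a+c)!}{P^n_{a+c}}\sum_{j\ne k,\ j'\ne k'}(\Pi_{j,k,j',k'})^{a-c}\,\sigma_{j,j'}^c\,\sigma_{k,k'}^c .
\]
For $c\ge1$, the hypothesis $H_0$ leaves only the terms with $j'=j$ and $k'=k$. Hence $\E T_c^2\le Cp^2n^{-a-1}$. \qed

\subsection{Proof of Lemma \ref{lem:row}}

\emph{Counting.} Let $w=O(\log p)$ be a nonnegative integer, and let $t\in\{4,8\}$. Sort the entries of a tuple $(j_1,\ldots,j_t)\in[p]^t$, and cut the sorted list wherever two neighbors differ by more than $w$. Call the pieces \emph{clusters}, and call a cluster of exactly two equal entries a \emph{twin}. Call the tuple \emph{null} if some cluster consists of one entry or of two different entries.

In a tuple that is not null, each cluster is a twin or has $s\ge3$ entries. A twin can be chosen in $p$ ways, and a cluster with $s\ge3$ entries in at most $p(w+1)^{s-1}=o(p^{s/2})$ ways. Therefore
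\begin{equation}\label{eq:count}
\text{$O(p^{t/2})$ tuples are not null, and all but $o(p^{t/2})$ of these consist of twins.}
\end{equation}

\noindent\emph{Reduction to three estimates.} Under either dependence condition we shall choose $w$, and functions $\check x_j$ of $x_j$ with $|\check x_j|\le|x_j|$, such that
\begin{enumerate}
\item[(a)] $\|x_j-\check x_j\|_4\le Cp^{-4}$;
\item[(b)] $|\E(\check x_{j_1}\cdots\check x_{j_t})|\le Cp^{-4}$ for every null tuple;
\item[(c)] $\E(x_j^2x_k^2)\ge1/C$ whenever $|j-k|>w$.
\end{enumerate}
These estimates imply the lemma with $\check y_{(j,k)}=\check x_j\check x_k$. Indeed, (a) and H\"older's inequality give $\|y_l-\check y_l\|_2\le Cp^{-4}$. In the sum in (ii), the null $8$-tuples contribute at most $p^8\cdot Cp^{-4}$. The others contribute $O(p^4)$ by \eqref{eq:count} and Condition~\ref{c:mom}. This proves (ii).

If $l\ne l'$, the $4$-tuple $(l,l')$ does not consist of twins, so all but $o(p^2)$ of these tuples are null. For the null ones, (a) and (b) give $|\gamma_{l,l'}|\le Cp^{-4}$. Thus $\sum_{l\ne l'}|\gamma_{l,l'}|\le o(p^2)+C$. Also $0\le\gamma_{l,l}\le C$ for all $l$, and by (c) we have $\gamma_{l,l}\ge1/C$ for all but at most $pw=o(q)$ pairs. This proves (i).

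\medskip\noindent\emph{Under Condition 2.2$^*$.} Take $w=0$ and $\check x_j=x_j$, so that (a) is trivial. A null tuple now has an index that occurs exactly once. Its moment vanishes by Condition~2.2$^*$ and $H_0$, which gives (b). For $j\ne k$ we have $\E(x_j^2x_k^2)=\kappa_1\sigma_{j,j}\sigma_{k,k}$, and $\kappa_1=\E x_j^4/(3\sigma_{j,j}^2)\ge1/3$. This gives (c).

\medskip\noindent\emph{Under Condition \ref{c:mix}.} Take $\check x_j=x_j\one\{|x_j|\le p^4\}$ and $w=\lceil36\log p/\log(1/\delta)\rceil$. Then $\E(x_j-\check x_j)^4\le p^{-16}\E x_j^8$, which gives (a). We use the inequality
\[
|\cov(\xi,\eta)|\le4\alpha(s)\|\xi\|_\infty\|\eta\|_\infty,
\]
valid for bounded functions $\xi$ of $(x_j)_{j\le u}$ and $\eta$ of $(x_j)_{j\ge u+s}$ \cite[Theorem 17.2.1]{IL}. Consider two products of the $\check x_j$, with at most eight factors in total, whose indices lie on opposite sides of a gap longer than $w$. Their covariance is at most $4Kp^{-36}p^{32}=4Kp^{-4}$ in absolute value.

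For a null tuple, write $\check x_{j_1}\cdots\check x_{j_t}=\xi\zeta\eta$. Here $\zeta$ is the product over a cluster that makes the tuple null, and $\xi$ and $\eta$ are the products over the entries to its left and to its right. Then
\[
\E(\xi\zeta\eta)=\cov(\xi,\zeta\eta)+\E\xi\,\cov(\zeta,\eta)+\E\xi\,\E\zeta\,\E\eta .
\]
Both covariances are $O(p^{-4})$, and $\E\xi$ and $\E\eta$ are bounded. Also $\E\zeta=O(p^{-4})$ by (a), because $\E x_j=0$ and $\E(x_jx_k)=0$ for $j\ne k$. This gives (b). Finally, for $|j-k|>w$,
\[
\E(x_j^2x_k^2)\ge\E(\check x_j^2\check x_k^2)\ge\E\check x_j^2\,\E\check x_k^2-4Kp^{-4}\ge\sigma_{j,j}\sigma_{k,k}-Cp^{-4},
\]
which gives (c). \qed

\subsection{Proof of Lemma \ref{lem:poly}}

For a quadruple $(I_1,I_2,I_3,I_4)$ of sets of rows, put
\[
\xi=y_{I_1,l}\,y_{I_2,l},\qquad\eta=y_{I_3,l'}\,y_{I_4,l'},\qquad s=|I_1|+\cdots+|I_4|\le4d .
\]
Then $\E(W_l^2W_{l'}^2)$ and $\cov(W_l^2,W_{l'}^2)$ are sums over quadruples of $\E(\xi\eta)$ and $\cov(\xi,\eta)$ respectively, with coefficients $O(n^{-s/2})$. The expectations $\E(\xi\eta)$, $\E\xi$ and $\E\eta$ factor over the rows, and every factor is bounded.

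If some row lies in exactly one of the four sets, then $\E(\xi\eta)=\E\xi\,\E\eta=0$. Otherwise the union of the sets has at most $s/2$ elements, and for each $s$ there are $O(n^{s/2})$ such quadruples. Taking $l'=l$ gives $\E W_l^4\le C$.

Among these quadruples, those in which some row lies in three or more sets number $O(n^{(s-1)/2})$. They contribute $O(n^{-1/2})$ to the covariance. In the rest, every row that is used lies in exactly two sets. If $I_1\cup I_2$ and $I_3\cup I_4$ are disjoint, then $\cov(\xi,\eta)=0$. If not, some row lies in exactly one of $I_1,I_2$ and in exactly one of $I_3,I_4$. Then $\E\xi=0$ and $\E(\xi\eta)$ has the factor $\gamma_{l,l'}$. These quadruples contribute $O(|\gamma_{l,l'}|)$. \qed

\subsection{Proof of Lemma \ref{lem:cov}}

Let $F=\one\{M\in B\}$. Given the data, pick a pair that attains the maximum in \eqref{eq:M}. Resampling a column outside this pair cannot lower the maximum, so $\sum_j\one\{M^{(j)}<M\}\le2$. Since $(M,M^{(j)})$ and $(M^{(j)},M)$ have the same law,
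\begin{equation}\label{eq:infl}
\sum_j\E|F-F^{(j)}|^{4/3}\le\sum_jP(M^{(j)}\ne M)=2\sum_jP(M^{(j)}<M)\le4 .
\end{equation}

Let $\E_j$ denote expectation given $X_1,\ldots,X_j$, with $\E_0=\E$. By independence, $\E_jF-\E_{j-1}F=\E_j(F-F^{(j)})$, and the same holds for $G$. Martingale increments with different indices are orthogonal. Hence, by the inequalities of H\"older and Jensen,
\begin{align*}
|\cov(F,G)|&=\Big|\sum_j\E\big\{\E_j(F-F^{(j)})\,\E_j(G-G^{(j)})\big\}\Big|\\
&\le\Big(\sum_j\E|F-F^{(j)}|^{4/3}\Big)^{3/4}\Big(\sum_j\E|G-G^{(j)}|^4\Big)^{1/4}.
\end{align*}
Inserting \eqref{eq:infl} proves the lemma. \qed

\end{document}
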